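\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\conv}{conv}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newtheorem{prop}{Proposition}

\title{Convex Hulls of Bounded Products of $n$ Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anstreicher, Burer and Park (2021) described the convex hull of the product of two bounded nonnegative variables, when the product is also bounded, by linear inequalities and at most three second-order cone (SOC) constraints. They asked about products of $n>2$ variables. We determine the convex hull for every $n$ and all nonnegative bounds. It is the intersection of a polytope with a convex set that we describe explicitly in the original variables. This convex set always has a lifted representation with fewer than $4n$ three-dimensional SOC constraints and $O(n^4\log n)$ linear inequalities. The whole hull has a representation of polynomial size if the ratios of lower to upper bounds take a fixed number of values. This cannot be extended to all boxes: we give boxes for which every SOC representation has size $2^{\Omega(\sqrt n)}$. For every box, however, any fixed relative accuracy can be attained with size polynomial in $n$ and the logarithms of the nonzero ratios.
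\end{abstract}

\section{Introduction}

Global optimization methods relax a product of variables using the bounds that are available for it. If only the factors are bounded, the convex hull of the graph of the product is a polytope \cite{Rikun}. Its facets are known for two factors \cite{AF}, for three \cite{MF}, for boxes with a constant ratio of bounds \cite{AGX,KTR,TRX}, and for boxes with at most one positive lower bound \cite{LSS}. Constraints and branching often bound the product as well, and then the hull is in general no longer polyhedral.

We study this situation for any number $n\ge2$ of factors. Let $f(x)=x_1\cdots x_n$ and $B=\{x:l\le x\le u\}$, where $0\le l_i<u_i$ for all $i$. Given bounds $f(l)\le L<U\le f(u)$ on the product, let $R=B\times[L,U]$ and
\[
\F:=\{(x,z)\in R: z=f(x)\}.
\]
Our object is $\conv(\F)$. Inequalities, minima and maxima of vectors are componentwise, and $\one$ is the vector of ones. An \emph{SOC representation} of a set is a system of linear equations, linear inequalities and three-dimensional SOC constraints, possibly with additional variables, whose solutions project onto the set. Its \emph{size} is the number of inequalities and cones, and its coefficients may be any real numbers. An SOC constraint of dimension $k$ can be replaced by fewer than $k$ of dimension three.

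The case $n=2$ is settled. Belotti, Miller and Namazifar \cite{BMN} introduced an infinite family of lifted tangent inequalities, which they also extended to valid inequalities for $n>2$. Nguyen, Richard and Tawarmalani \cite{NRT} obtained closed forms by convexifying a packing set and a covering set separately. Santana and Dey \cite{SD} gave a disjunctive SOC representation. Anstreicher, Burer and Park \cite{ABP} showed that linear inequalities and at most three SOC constraints, each applied on part of the domain, suffice in the original variables. Among the directions proposed in \cite{ABP} are adding the squares of the two variables, taken up in \cite{ZOY}, and passing to $n>2$. For the latter, the closest work is that of Belotti \cite{Belotti}. He finds the hull of a bounded monomial over the entire nonnegative orthant, and its upper envelope over a wedge. We know of no earlier description of $\conv(\F)$ over a general box for any $n\ge3$. The difficulty is that many vertices of $B$ can have products between $L$ and $U$, and all of them give extreme points of the hull.

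In Section \ref{S:prelim} we write $\conv(\F)=\Pc\cap\K$, where $\Pc$ is a polytope and $\K$ carries all the nonlinear constraints. Section \ref{S:zero} gives closed forms when $l=0$. It also shows that for $n\ge3$, SOC constraints in the original variables are not enough. Section \ref{S:gen} treats arbitrary bounds and contains our three main results. Proposition \ref{P:main} describes $\K$ in the original variables. Proposition \ref{P:compact} shows that $\K$ always has an SOC representation of polynomial size. Proposition \ref{P:lower} shows that the same statement for $\conv(\F)$ is false, so that the obstacle lies entirely in the linear constraints. We also identify boxes where this obstacle disappears, and approximate the hull for the others. Section \ref{S:concl} lists the questions that remain.

\section{Packing and covering sets}\label{S:prelim}

Following the approach of \cite{NRT} for two variables, define
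\[
\Pc:=\conv\{(x,z)\in R: f(x)\le z\},\qquad
\K:=\conv\{(x,z)\in R: f(x)\ge z\}.
\]
The sets $C_c:=\{x\in B:f(x)\ge c\}$ are convex because $f^{1/n}$ is concave. We call a vertex $v$ of $B$ \emph{intermediate} if $L<f(v)<U$. The following facts use only standard arguments.

\begin{prop}\label{P:basic}
\begin{enumerate}
\item $\conv(\F)=\Pc\cap\K$.
\item $\Pc$ is a polytope, generated by the points $(x,z)\in R$ with $f(x)\le z$ and $x$ on an edge of $B$.
\item $\K$ is the convex hull of $C_L\times\{L\}$, $C_U\times\{U\}$ and the points $(v,f(v))$ for intermediate vertices $v$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly $\conv(\F)\subseteq\Pc\cap\K$. For a point outside $\conv(\F)$, take an affine function $h$ that is negative there and positive on the compact set $\F$. The convex set $R\cap\{h\le0\}$ misses $\F$, so $f(x)-z$ has constant nonzero sign on it. Hence $h$ is positive on $\Pc$ or on $\K$, which proves part 1.

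Both $\Pc$ and $\K$ are hulls of compact sets, so it remains to examine extreme points. If $f(x)\le z$ and two coordinates $x_i,x_j$ are strictly between their bounds, replace them by $(1+\epsilon)x_i$ and $(1-\epsilon)x_j$. This multiplies $f$ by $1-\epsilon^2$ for either sign of $\epsilon$, so $(x,z)$ is not extreme in $\Pc$. Since $f$ is affine on each edge, part 2 follows.

For part 3, let $f(x)\ge z$ and $L<z<U$. If $f(x)>z$, we can move $z$ in both directions. If $f(x)=z$ and $l_i<x_i<u_i$, we can move $x_i$ in both directions while keeping $z=f(x)$, which traces a line. In neither case is $(x,z)$ extreme.
\end{proof}

A point $(x,z)\in R$ lies outside $\K$ if $f(x)<L$, and in $\K$ if $f(x)\ge U$. For the remaining points we first consider the part of $\K$ generated by the two extreme levels,
\[
\K_0:=\conv\big((C_L\times\{L\})\cup(C_U\times\{U\})\big).
\]
Throughout we write $\lambda:=(z-L)/(U-L)$. A point $(x,z)\in R$ is in $\K_0$ exactly when $x\in(1-\lambda)C_L+\lambda C_U$. We show that it suffices to test one decomposition of $x$.

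For $x\in B$ and $0<\theta\le1$ let
\begin{equation}\label{E:pm}
x^-(\theta):=\max\Big\{l,\;u-\frac{u-x}{\theta}\Big\},\qquad
x^+(\theta):=\min\Big\{u,\;l+\frac{x-l}{\theta}\Big\}.
\end{equation}
Then $x\le x^+(\theta)\le x/\theta$, and
\begin{equation}\label{E:cap}
x=(1-\theta)w'+\theta y'\ \text{ with } w',y'\in B\quad\Longrightarrow\quad y'\le x^+(\theta).
\end{equation}
Suppose that $f(x)<U\le f(x^+(\lambda))$, which forces $\lambda<1$ and $x>0$. Define
\begin{equation}\label{E:yw}
y:=\min\{x^+(\lambda),\kappa x\},\qquad w:=\frac{x-\lambda y}{1-\lambda},
\end{equation}
where $\kappa\in(1,1/\lambda]$ is the smallest positive value for which $f(y)=U$. Explicitly,
\[
\kappa=\max_{S\ne\emptyset}\bigg(\frac{U}{f(x^+(\lambda))}\prod_{i\in S}\frac{x_i^+(\lambda)}{x_i}\bigg)^{1/|S|},
\]
and after sorting the ratios $x^+_i(\lambda)/x_i$ only $n$ sets $S$ need be compared.

\begin{prop}\label{P:two}
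Let $(x,z)\in R$ with $L\le f(x)<U$ and $z>L$. Then $(x,z)\in\K_0$ if and only if $f(x^+(\lambda))\ge U$ and the point $w$ in \eqref{E:yw} satisfies $f(w)\ge L$.
\end{prop}

\begin{proof}
From $x\le y\le x^+(\lambda)$ we get $l\le w\le x$. Thus $w,y\in B$, and the conditions are sufficient.

Conversely, let $x=(1-\lambda)w'+\lambda y'$ with $w'\in C_L$ and $y'\in C_U$. By \eqref{E:cap}, $y'\le x^+(\lambda)$, which gives the first condition. The second is trivial if $L=0$, so let $L>0$. If $\kappa=1/\lambda$, then $y'\le y$ and $f(y')\ge f(y)>0$, so $y'=y$ and $w'=w$. Otherwise put $\kappa'=(1-\lambda\kappa)/(1-\lambda)>0$, so that $w\ge\kappa'x>0$. For each $i$,
\[
\frac{y_i-y_i'}{w_i}\le\frac{\kappa}{\kappa'}\cdot\frac{y_i-y_i'}{y_i}.
\]
Indeed, equality holds if $y_i=\kappa x_i$. If not, then $y_i=x_i^+(\lambda)\ge y_i'$ and $y_i/w_i\le\kappa/\kappa'$. Using $\log r\le r-1$ twice,
\[
\log\frac{f(w')}{f(w)}\le\sum_i\frac{w_i'-w_i}{w_i}
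=\frac{\lambda}{1-\lambda}\sum_i\frac{y_i-y_i'}{w_i}
\le\frac{\lambda\kappa}{(1-\lambda)\kappa'}\log\frac{f(y)}{f(y')}\le0.
\]
Hence $f(w)\ge f(w')\ge L$.
\end{proof}

\section{Convex hull representation with $l=0$}\label{S:zero}

In this section we scale the variables so that $u=\one$. The linear constraints are just as easy to obtain when all lower bounds have a common value $\rho$, so we begin with that case. They are the inequalities of the known convex envelope of $f$ on $B$ \cite{AGX,KTR,TRX}, and the bounds on $z$ create no further ones.

\begin{prop}\label{P:ratio}
Let $u=\one$ and $l=\rho\one$, where $0\le\rho<1$. Then, with $0^0=1$, the polytope $\Pc$ consists of the points of $R$ that satisfy
\begin{equation}\label{E:ratio}
z\ge\rho^k\Big(1+k(1-\rho)-\sum_{i=1}^n(1-x_i)\Big),\qquad k=0,\dots,n-1.
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma(x)=\sum_i(1-x_i)$, and let $g$ interpolate linearly between the values $g(k(1-\rho))=\rho^k$, $k=0,\dots,n$. Then $g$ is convex and nonincreasing, \eqref{E:ratio} says that $z\ge g(\sigma(x))$, and $f=g\circ\sigma$ on the edges of $B$. By Proposition \ref{P:basic}, \eqref{E:ratio} is valid for $\Pc$. Conversely, for fixed $z$ the set $\{x\in B:g(\sigma(x))\le z\}$ is $B$ cut by one halfspace. Its vertices lie on edges of $B$, and therefore satisfy $f(x)\le z$.
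\end{proof}

\begin{prop}\label{P:cube}
Let $l=0$ and $u=\one$. Then $\conv(\F)$ is given by $(x,z)\in R$, the inequality $z\ge\sum_ix_i-n+1$, and the following constraints.
\begin{enumerate}
\item If $L=0$: $\;z^{|S|}\le U^{|S|-1}\prod_{i\in S}x_i$ for all nonempty $S\subseteq\{1,\dots,n\}$.
\item If $U=1$: $\;x\ge\lambda\one$ and $\prod_i(x_i-\lambda)\ge L(1-\lambda)^n$.
\item If $0<L<U<1$: $\;f(x)\ge L$ and, in the region $f(x)<U$,
\[
x\ge\lambda y,\qquad \prod_{i=1}^n(x_i-\lambda y_i)\ge L(1-\lambda)^n,
\]
where $y=\min\{\one,\kappa x\}$ and $\kappa>0$ is determined by $f(y)=U$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{P:ratio} with $\rho=0$ gives the linear constraints. There are no intermediate vertices, so $\K=\K_0$. Also $x^+(\lambda)=\min\{\one,x/\lambda\}$.

In case 1 there is no restriction when $z=0$. For $z>0$, membership in $\K_0$ is equivalent to $f(x^+(\lambda))\ge U$. This follows from Proposition \ref{P:two} if $f(x)<U$, and otherwise both statements are true. Now use $\lambda=z/U$ and $f(x^+(\lambda))=\min_S\prod_{i\in S}(x_i/\lambda)$.

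In case 2, $C_U=\{\one\}$, and the constraints say that $x-\lambda\one\in(1-\lambda)C_L$.

In case 3 the claim is clear for $\lambda=0$. For $\lambda>0$, the three conditions $f(x^+(\lambda))\ge U$, $\kappa\le1/\lambda$ and $\lambda y\le x$ are equivalent. When they hold, $y$ is the point in \eqref{E:yw}, and Proposition \ref{P:two} applies.
\end{proof}

For $n=2$ these are the three cases of \cite[Section 3]{ABP}. In case 3, the possibilities $y=\kappa x$, $y=(1,U)$ and $y=(U,1)$ give the center cone and the two side cones of that paper. For any $n$, the constraint in the region where $y=\kappa x$ is
\begin{equation}\label{E:center}
f(x)^{1/n}\ge(1-\lambda)L^{1/n}+\lambda U^{1/n},
\end{equation}
which is the cone found for the orthant in \cite{Belotti}.

When $n\ge3$, an SOC description needs additional variables. Take case 1 with $U<1$. At $x=\frac12U^{1/n}\one$, $z=U/2$, the only active constraint is $z^n\le U^{n-1}f(x)$. The polynomial $z^n-U^{n-1}f(x)$ is irreducible, since it has degree one in $x_1$ with coprime coefficients. No nonzero quadratic therefore vanishes on an open piece of this part of the boundary, and finitely many quadrics cannot cover it.

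\section{Convex hull representation with general bounds}\label{S:gen}

We now allow any $0\le l<u$. We first describe $\K$, then construct a small SOC representation of it, and finally consider the size of representations of the whole hull.

\subsection{The nonlinear constraints in the original variables}

Fix $x\in B$ with $L\le f(x)<U$. For $0<\omega<1$ define a vertex $X(\omega)$ of $B$ by
\[
X_i(\omega):=\begin{cases}u_i&\text{if }\omega>(u_i-x_i)/(u_i-l_i),\\ l_i&\text{otherwise.}\end{cases}
\]
This \emph{staircase} is nondecreasing, takes at most $n+1$ values and has mean $x$. Without bounds on the product, the concave envelope of $f$ at $x$ is $\int_0^1f(X(\omega))\,d\omega$; see \cite{TRX}. To respect the bounds, we replace each end of the staircase by its average.

The averages of $X$ over $(0,\theta)$ and $(1-\theta,1)$ are the points $x^-(\theta)$ and $x^+(\theta)$ of \eqref{E:pm}. They are continuous and monotone in $\theta$, and equal $x$ at $\theta=1$. Let
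\[
\alpha:=\max\{\theta\in(0,1]:f(x^-(\theta))\le L\},\qquad
\gamma:=\max\{\theta\in(0,1]:f(x^+(\theta))\ge U\},
\]
where the maximum of the empty set is $0$. Then $f(x^-(\alpha))=L$ if $\alpha>0$, and $f(x^+(\gamma))=U$ if $\gamma>0$. Each number is found by sorting the steps of $X$ and solving at most one polynomial equation in $1/\theta$, of degree at most $n$. If $\alpha+\gamma<1$, put
\[
\Psi(x):=\alpha L+\int_\alpha^{1-\gamma}f(X(\omega))\,d\omega+\gamma U.
\]

\begin{prop}\label{P:main}
Let $(x,z)\in R$ with $L\le f(x)<U$.
\begin{enumerate}
\item If $\alpha+\gamma<1$, then $(x,z)\in\K$ if and only if $z\le\Psi(x)$.
\item If $\alpha+\gamma\ge1$, then $(x,z)\in\K$ if and only if either $z=L$, or $0<\lambda\le\gamma$ and the point $w$ in \eqref{E:yw} satisfies $f(w)\ge L$.
\end{enumerate}
Consequently $\conv(\F)$ is given by $(x,z)\in\Pc$, the constraint $f(x)\ge L$, and these conditions in the region $f(x)<U$.
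\end{prop}

\begin{proof}
Since $(x,L)\in\K_0$, the values of $z$ with $(x,z)\in\K$ form an interval $[L,\bar z]$. By Proposition \ref{P:basic} there is a convex combination
\begin{equation}\label{E:rep}
(x,\bar z)=\mu_0(v^0,L)+\sum_{k=1}^m\mu_k(v^k,f(v^k))+\mu_{m+1}(v^{m+1},U),
\end{equation}
where $v^0\in C_L$, $v^{m+1}\in C_U$, and $v^1,\dots,v^m$ are distinct intermediate vertices with positive weights. We disregard $v^0$ or $v^{m+1}$ if its weight is zero. The main step is to show that
\begin{equation}\label{E:claim}
m\ge1\quad\Longrightarrow\quad \alpha+\gamma<1\ \text{ and }\ \bar z=\Psi(x).
\end{equation}

Let $m\ge1$. We first show that the points in \eqref{E:rep} form a chain. Let $v$ be one of the intermediate vertices, so that $v>0$, and let $y$ be any other of the points $v^0,\dots,v^{m+1}$. Suppose that $y_i>v_i$ and $y_j<v_j$. Obtain $y(\epsilon)$ from $y$ by multiplying $y_i$ by $e^{-\epsilon}$ and $y_j$ by $e^{\epsilon}$. Put $v(\epsilon)=v+\tau(y-y(\epsilon))$, where $\tau$ is the weight of $y$ divided by that of $v$. For small $\epsilon>0$ both points stay in $B$, their weighted sum is unchanged, and $f(y(\epsilon))=f(y)$. However,
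\[
\frac{d}{d\epsilon}\log f(v(\epsilon))\Big|_{\epsilon=0}=\tau\Big(\frac{y_i}{v_i}-\frac{y_j}{v_j}\Big)>0.
\]
As $f(v)<U$, this contradicts the maximality of $\bar z$. Thus $v$ and $y$ are comparable. Next, $f(v^0)=L$, since otherwise the height $L$ attached to $v^0$ could be raised. Because $f$ is monotone, we can therefore number the vertices so that
\[
v^0\le v^1\le\dots\le v^m\le v^{m+1}.
\]
Also $f(v^{m+1})=U$, since otherwise we could move $v^m$ and $v^{m+1}$ slightly toward each other and increase $f(v^m)$.

We now identify the chain with the staircase. Divide $(0,1)$ into consecutive intervals $J_0,\dots,J_{m+1}$ of lengths $\mu_0,\dots,\mu_{m+1}$. On each $J_k$ let $Y_i$ be a nondecreasing function with values in $\{l_i,u_i\}$ and average $v^k_i$, taken constant for $1\le k\le m$. If $v^0_i>l_i$, then $v_i^k=u_i$ for all $k\ge1$, because $v^1$ is a vertex. Likewise, if $v^{m+1}_i<u_i$, then $v^k_i=l_i$ for all $k\le m$. So $Y_i$ is nondecreasing on all of $(0,1)$. It has mean $x_i$, and hence $Y=X$ except at finitely many points. This gives $v^0=x^-(\mu_0)$, $v^{m+1}=x^+(\mu_{m+1})$, and $X=v^k$ in the interior of $J_k$ for $1\le k\le m$.

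It remains to identify the end weights. For $\theta>\mu_0$,
\[
x^-(\theta)\ge\frac{\mu_0v^0+(\theta-\mu_0)v^1}{\theta},
\]
so $f(x^-(\theta))>L$ by concavity of $f^{1/n}$. Thus $\alpha=\mu_0$. For $\theta>\mu_{m+1}$,
\[
x^+(\theta)\le\frac{\mu_{m+1}v^{m+1}+(\theta-\mu_{m+1})v^m}{\theta}.
\]
The right side equals $v^m$ if $\mu_{m+1}=0$. Otherwise it is at most $v^{m+1}$ and differs from it. In both cases $f(x^+(\theta))<U$, so $\gamma=\mu_{m+1}$. This proves \eqref{E:claim}.

If $\alpha+\gamma\ge1$, then $m=0$ by \eqref{E:claim}. The segment from $(x,L)$ to $(x,\bar z)$ thus lies in $\K_0$, and part 2 follows from Proposition \ref{P:two}.

Finally let $\alpha+\gamma<1$. For $\alpha<\omega<1-\gamma$ we have $x^-(\omega)\le X(\omega)\le x^+(1-\omega)$, so $X(\omega)$ is intermediate. The identity
\[
x=\alpha x^-(\alpha)+\int_\alpha^{1-\gamma}X(\omega)\,d\omega+\gamma x^+(\gamma),
\]
with terms of weight zero omitted, shows that $\bar z\ge\Psi(x)$. Equality holds by \eqref{E:claim} if $m\ge1$. If $m=0$, then \eqref{E:cap} gives $\mu_1\le\gamma$, and so $\bar z\le L+\gamma(U-L)\le\Psi(x)$.
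\end{proof}

For example, let $B=[1,2]^4$, $L=9/4$, $U=9$ and $x=(11,11,7,7)/6$. Then $\alpha=\gamma=1/3$, and $x$ is the average of $(\frac32,\frac32,1,1)$, $(2,2,1,1)$ and $(2,2,\frac32,\frac32)$. The hull gives $z\le61/12\approx5.08$. The concave envelope over $B$ gives $z\le5.5$, and \eqref{E:center} gives a bound of about $5.41$.

Propositions \ref{P:two} and \ref{P:main} also hold for $f(x)=\prod_ix_i^{\beta_i}$ with all $\beta_i\ge1$, which extends the covering result of \cite{NRT} from two variables to $n$. The proofs need four changes. In Proposition \ref{P:basic}(3), move along the tangent to the convex function $x_i\mapsto f(x)$. In Proposition \ref{P:two}, weight the sums by $\beta_i$, with $\kappa$ still the smallest solution of $f(y)=U$. In the exchange above, use the factors $e^{-\epsilon/\beta_i}$ and $e^{\epsilon/\beta_j}$. Throughout, replace $f^{1/n}$ by $f^{1/\sum_i\beta_i}$. From here on we return to the ordinary product.

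\subsection{An SOC representation of the nonlinear constraints}

The sets $C_L$ and $C_U$ have small SOC representations, but there can be exponentially many intermediate vertices. We will cover them by a few polytopes, each of which lies in $\K$ and has a small linear representation. These polytopes are concave envelopes of products with smaller ranges.

For $p\in[0,1]^m$, let $T_i(\omega)=1$ if $\omega>1-p_i$, and $T_i(\omega)=0$ otherwise. For $d\in\mathbb R^m_+$ let
\[
E_d(p):=\int_0^1\exp\big(d^TT(\omega)\big)\,d\omega .
\]
This function can have $m!$ linear pieces. The next result represents it with $O(m^2)$ inequalities. It is a dual counterpart of the formulation of Alaei et al.\ \cite{Alaei} for Border's polytope in auction theory, and we prove it directly.

\begin{prop}\label{P:env}
For $p\in[0,1]^m$, we have $\zeta\le E_d(p)$ if and only if there are $q_{ij}$, $1\le i\le j\le m$, with $q_{im}=p_i$ for all $i$ and
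\[
\zeta\le1+\sum_{j=1}^m(e^{d_j}-1)q_{jj},\qquad
q_{i,j-1}\le q_{ij}+(e^{d_j}-1)\min\{q_{ij},q_{jj}\}\quad(i<j).
\]
\end{prop}

\begin{proof}
Let $W_j=\exp(\sum_{k>j}d_kT_k)$ and $q^*_{ij}=\int_0^1T_iW_j$. Then $W_m=1$ and $W_{j-1}=W_j+(e^{d_j}-1)T_jW_j$. One of $T_i,T_j$ is everywhere at most the other, so $\int T_iT_jW_j=\min\{q^*_{ij},q^*_{jj}\}$. Hence $q^*$ and $\zeta=\int W_0=E_d(p)$ satisfy all the constraints with equality. The right sides are nondecreasing in $q$, so downward induction on $j$ gives $q\le q^*$ for every solution. Thus every solution has $\zeta\le E_d(p)$.
\end{proof}

\begin{prop}\label{P:compact}
For all bounds $l,u,L,U$, the set $\K$ has an SOC representation with fewer than $4n$ cones and $O(n^4\log n)$ linear inequalities. The implied constant does not depend on the bounds.
\end{prop}

\begin{proof}
If there are no intermediate vertices, only the last paragraph of the proof is needed. Otherwise, number the variables so that $l_i>0$ exactly for $i\le m$. For $p\in[0,1]^m$ let $x_i(p)=l_i+(u_i-l_i)p_i$ for $i\le m$, and $x_i(p)=u_i$ for $i>m$. Put $f_0=f(x(0))>0$ and $a_i=\log(u_i/l_i)$ for $i\le m$. By concavity of the logarithm,
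\begin{equation}\label{E:amgm}
f(x(p))\ge f_0\exp(a^Tp),
\end{equation}
with equality for binary $p$. Let $s_U=\log(U/f_0)$. Let $s_L=\log(L/f_0)$ if $L>0$, and $s_L=-1$ if $L=0$. Then $L\le f_0e^s\le U$ for $s\in[s_L,s_U]$. The intermediate vertices are the points $x(t)$ with $t$ binary and $s_L<a^Tt<s_U$.

\emph{The polytopes.} Let $h>0$ and let $k$ be an integer. Call $(h,k)$ admissible if $[hk,hk+nh]\subseteq[s_L,s_U]$. Put $c_i=\lfloor a_i/h\rfloor$ and $d=a-hc$, so that $0\le d_i\le\min\{a_i,h\}$. Define
\[
Q_{h,k}:=\big\{(x(p),z):\ p\in[0,1]^m,\ c^Tp=k,\ L\le z\le f_0e^{hk}E_d(p)\big\}.
\]
By Proposition \ref{P:env}, this set has a linear representation of size $O(n^2)$.

We claim that $Q_{h,k}\subseteq\K$ if $(h,k)$ is admissible. Given $p\in[0,1]^m$ with $c^Tp=k$, contract its staircase toward $p$ by setting
\[
\tilde T_i(\omega)=p_i+\frac{d_i}{a_i}\big(T_i(\omega)-p_i\big).
\]
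Then $\tilde T$ takes values in $[0,1]^m$ and has mean $p$. Moreover,
\[
a^T\tilde T(\omega)=(a-d)^Tp+d^TT(\omega)=hk+d^TT(\omega)\in[s_L,s_U].
\]
By \eqref{E:amgm}, each point $\big(x(\tilde T(\omega)),f_0\exp(a^T\tilde T(\omega))\big)$ lies in $\K$. Their average is $(x(p),f_0e^{hk}E_d(p))$. Since $z$ can be lowered to $L$ within $\K$, the claim follows.

\emph{Covering the vertices.} Let $x(t)$ be intermediate. Put $s=a^Tt$ and $D=\min\{s-s_L,s_U-s\}>0$. Call the integer $j$ with $2^j\le D<2^{j+1}$ the \emph{scale} of $t$, and take $h=2^j/n$ and $k=c^Tt$. Then $hk=s-d^Tt\in[s-nh,s]$ and $nh\le D$, so $(h,k)$ is admissible. Since $E_d(t)=\exp(d^Tt)$, the point $(x(t),f(x(t)))$ lies in $Q_{h,k}$. Also $D<2nh$, so
\[
hk\in[s_L,s_L+2nh)\cup(s_U-3nh,s_U-nh].
\]
Each scale therefore requires at most $4n$ values of $k$.

\emph{Counting the scales.} We use an argument of Goemans; see \cite{Radzik}. Let $\nu=m+2$, and let $g\in\mathbb R^\nu_+$ list the absolute values of $a_1,\dots,a_m,s_L,s_U$. Every distance $D$ equals $g^Tb$ for some $b\in\{-1,0,1\}^\nu$. Taking every second scale that occurs, in decreasing order, gives vectors $b^1,\dots,b^M$ with $g^Tb^i\ge2g^Tb^{i+1}>0$. The polyhedron
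\[
\{\xi\ge0:\ \xi^T(b^i-2b^{i+1})\ge0\ \ (i<M),\ \ \xi^Tb^M=1\}
\]
contains a multiple of $g$, so it has a vertex $\xi$. By Cramer's rule, the entries of $\xi$ are at most $3^\nu\nu!$. Hence $2^{M-1}\le\xi^Tb^1\le\nu3^\nu\nu!$, and $M=O(n\log n)$. Altogether, $O(n^2\log n)$ polytopes $Q_{h,k}$ suffice.

\emph{The representation.} By Proposition \ref{P:basic}, $\K$ is the convex hull of these polytopes, $C_L\times\{L\}$ and $C_U\times\{U\}$. Apply the disjunctive construction \cite{Balas}: write $(x,z)$ as a sum with one term for each set, and homogenize the constraints of each set by a weight $\mu\ge0$, with the weights summing to one. We include the bounds of $R$ for each set, so a term of weight zero vanishes. The only nonlinear constraints are two of the form $f(x')^{1/n}\ge\mu L^{1/n}$ and $f(x'')^{1/n}\ge\mu' U^{1/n}$. Each is represented by a binary tree of fewer than $2n$ cones \cite{BTN}.
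\end{proof}

The construction does not require the vertices to be enumerated. For rational data, $|j|$ is bounded by a constant times the encoding length, and one may include every scale in that range. The size is then polynomial in the encoding length.

\subsection{The size of representations of the whole hull}

A representation of $\Pc$ combines with Proposition \ref{P:compact} to give one of $\conv(\F)$. In the other direction,
\[
\Pc=\{(x,z)\in R:\ (x',z)\in\conv(\F)\text{ for some }x'\ge x\}.
\]
The right side is convex and contains every point of $R$ with $f(x)\le z$, since $x$ can be raised toward $u$ until its product is $z$. It is contained in $\Pc$ because resetting any coordinate $x_i$ to $l_i$ maps the convex set $\Pc$ into itself. Thus the smallest SOC representations of $\conv(\F)$ and of $\Pc$ differ in size by $O(n^4\log n)$.

Let $N\le2^n$ be the number of distinct values of $\prod_{i\in S}(l_i/u_i)$ over all $S\subseteq\{1,\dots,n\}$. If the ratios $l_i/u_i$ take $r$ distinct values, then $N\le(n+1)^r$.

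\begin{prop}\label{P:network}
The set $\conv(\F)$ has an SOC representation with fewer than $4n$ cones and $O(n^4\log n+n^2N)$ linear inequalities.
\end{prop}

\begin{proof}
We give a linear representation of $\Pc$. Fix $i$, and form a layered network that chooses $x_j\in\{l_j,u_j\}$ for each $j\ne i$ in turn. A node records the product of the ratios $x_j/u_j$ chosen so far. There are at most $N$ nodes in each layer, and so $O(nN)$ arcs. A terminal node determines $c=\prod_{j\ne i}x_j$, and with it the polygon
\[
G_c=\{(x_i,z)\in[l_i,u_i]\times[L,U]:cx_i\le z\}.
\]
Send one unit of flow through the network, and let $x_j$ be the flow-weighted average of the values chosen in its layer. Write $(x_i,z)=\sum_c\xi^c$, where $\xi^c$ satisfies the constraints of $G_c$ homogenized by the flow into that terminal. Decomposing the flow into paths shows that this system represents the hull of those generators in Proposition \ref{P:basic}(2) whose edge has direction $i$. A disjunction over $i$ represents $\Pc$ with $O(n^2N)$ inequalities.
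\end{proof}

Every box is close to one with small $N$. Let $\Lambda$ be the sum of $\log(u_i/l_i)$ over the indices with $l_i>0$.

\begin{prop}\label{P:approx}
For $0<\epsilon\le1$ there is a set $H\supseteq\conv(\F)$ with an SOC representation of size polynomial in $n$, $\Lambda$ and $1/\epsilon$, and with the following property. For each $(x,z)\in H$ there is $(\hat x,z)\in\conv(\F)$ such that $x/(1+\epsilon)\le\hat x\le(1+\epsilon)x$.
\end{prop}

\begin{proof}
Let $r=(1+\epsilon)^{1/n}$. Round each positive $l_i$ down to the nearest number $u_ir^{-k_i}$ with $k_i$ an integer, and let $H$ be the hull for the enlarged box. For this box $N\le2+\sum_ik_i=O(n+n\Lambda/\epsilon)$, so Proposition \ref{P:network} gives the size bound.

The asserted property is preserved by convex combinations, so we may assume $z=f(x)$. The point $\tilde x=\max\{x,l\}$ satisfies $x\le\tilde x\le rx$ and $z\le f(\tilde x)\le(1+\epsilon)z$. If $z=0$, take $\hat x=\tilde x$. Otherwise choose $\hat x$ on the segment from $l$ to $\tilde x$ with $f(\hat x)=z$. The ratios $\hat x_i/\tilde x_i$ are at most one and have product at least $1/(1+\epsilon)$. Each of them is therefore at least $1/(1+\epsilon)$.
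\end{proof}

It is natural to ask whether the term $n^2N$ in Proposition \ref{P:network} can be replaced by a polynomial in $n$. It cannot. We use two known results on the correlation polytope $\mathrm{COR}(m)=\conv\{tt^T:t\in\{0,1\}^m\}$. Every SOC representation of it has size $2^{\Omega(m)}$ \cite[Theorem 1]{FP}, and every semidefinite representation of it has matrix order $2^{\Omega(m^{2/13})}$ \cite[Theorem 1.1]{LRS}. We encode a system of equations in a single product, much as Pokutta and Van Vyve \cite{PV} encode one in a single knapsack constraint.

\begin{prop}\label{P:lower}
Let $A$ be a $0/1$ matrix with $n$ columns and no zero row or column. Assign a different prime $\pi_k$ to each row $k$, and put $l_i=1$, $u_i=\prod_k\pi_k^{A_{ki}}$ and $z_0=\prod_k\pi_k$. Whenever $L\le z_0\le U$, a face of $\conv(\F)$ is affinely isomorphic to
\[
\conv\{t\in\{0,1\}^n:At=\one\}.
\]
For each $n\ge6$, the matrix $A$ can be chosen so that every SOC representation of $\conv(\F)$ has size $2^{\Omega(\sqrt n)}$, and every semidefinite representation has order $2^{\Omega(n^{1/13})}$.
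\end{prop}

\begin{proof}
Put $t_i=(x_i-1)/(u_i-1)$. By strict concavity of the logarithm, every $(x,z)\in\F$ satisfies
\[
\sum_it_i\log u_i\le\log z\le\log z_0+\frac z{z_0}-1.
\]
The first inequality is tight exactly when $t$ is binary, and the second exactly when $z=z_0$. The outer terms thus form a valid linear inequality in $(x,z)$. Its face is the hull of the points with $t$ binary and $z=\prod_iu_i^{t_i}=z_0$. By unique factorization, the last equation is equivalent to $At=\one$.

For the size bounds, take binary variables $t_1,\dots,t_m$. For each pair $i<j$ add four more, subject to
\[
t_{ij}^{00}+t_{ij}^{01}+t_{ij}^{10}+t_{ij}^{11}=1,\qquad
t_i+t_{ij}^{00}+t_{ij}^{01}=1,\qquad
t_j+t_{ij}^{00}+t_{ij}^{10}=1.
\]
Each binary $(t_1,\dots,t_m)$ has a unique binary extension, and in it $t^{11}_{ij}=t_it_j$. The face for this system therefore projects onto $\mathrm{COR}(m)$. The system has $2m^2-m$ variables. Take the largest $m$ for which this is at most $n$, and give each remaining variable its own equation fixing it at one. Adding one linear equation to a representation of $\conv(\F)$ and projecting now yields a representation of $\mathrm{COR}(m)$ with $m=\Theta(\sqrt n)$. The two cited bounds complete the proof.
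\end{proof}

The proposition applies whether or not the bounds on $z$ are trivial. It shows that an inequality description of $\conv(\F)$ for all boxes would contain one for every set partitioning polytope. Stronger lower bounds for such polytopes also transfer directly. For instance, the recent preprint \cite{OAI} states that semidefinite representations of the perfect matching polytope of $K_m$ have order $2^{\Omega(m)}$. Granting that result, the incidence matrix of $K_m$ raises our semidefinite bound to $2^{\Omega(\sqrt n)}$.

\section{Conclusion}\label{S:concl}

For any number of factors and any nonnegative bounds, $\conv(\F)$ is a polytope with known generators, intersected with the explicit constraints of Proposition \ref{P:main}. Fewer than $4n$ three-dimensional cones always suffice to represent it, and its nonlinear part always has a representation of polynomial size. The polytope has a small representation when there are few distinct ratios $l_i/u_i$, but not in general.

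Several questions remain. The worst-case size of an SOC representation of $\conv(\F)$ lies between $2^{\Omega(\sqrt n)}$ and $O(n^22^n)$, and we have not closed this gap. We do not claim that the bound $O(n^4\log n)$ is optimal, and a smaller formulation with rational coefficients would be more useful in computation. Finally, the exchange argument in Proposition \ref{P:main} relies on nonnegativity, so variables that can change sign require further work.

\end{document}
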